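\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\del}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Ker}{\ker_{L^2}(\Delta_L)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Gibbons--Hawking and Calabi spaces]{Characterizing Gibbons--Hawking and Calabi spaces by the Lichnerowicz kernel and a Hopf symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

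\begin{document}

\begin{abstract}
Consider a complete Ricci-flat ALE 4-orbifold with isolated singularities and group at infinity $\Z_k\subset SU(2)$. We show that a single Killing field asymptotic to the Hopf field forces it to be a Gibbons--Hawking space. We deduce that for $k=2$ it is Eguchi--Hanson space or flat once the $L^2$ kernel of its Lichnerowicz Laplacian has dimension at most 5. For every $k\geq3$ we classify the spaces whose kernel has dimension at most 3. In higher dimensions, we remove the K\"ahler hypothesis from Law's characterization of the Calabi spaces and enlarge its dimension bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a noncollapsed sequence of Einstein 4-manifolds degenerates, the curvature concentrates along Ricci-flat asymptotically locally Euclidean spaces. This makes their classification a basic problem. We work with orbifolds throughout.

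\begin{definition}
A connected Riemannian orbifold $(M^n,g)$ is an \emph{ALE space} of \emph{order} $\tau>0$ with \emph{group at infinity} $\Gamma$ if $\Gamma\subset SO(n)$ is finite, acts freely on $\Sph^{n-1}$, and the complement of a compact subset of $M$ can be identified with $\{z\in\R^n:|z|>R\}/\Gamma$ so that $|\del^j(g-\delta)|=\O(|z|^{-\tau-j})$ for all $j\geq0$.
\end{definition}

The first nonflat examples in dimension four were Eguchi--Hanson space \cite{EH}, with $\Gamma=\Z_2$, and the Gibbons--Hawking spaces \cite{GH}, with $\Gamma=\Z_k$. They are hyperk\"ahler, and Kronheimer \cite{Kr} classified all hyperk\"ahler ALE 4-manifolds. The conjecture of Bando, Kasue and Nakajima \cite{BKN} predicts that there are no other simply connected Ricci-flat ones. It is open even for $\Gamma=\Z_2$.

The known cases need a spin structure \cite{Nak}, a prescribed diffeomorphism type \cite{LV}, a Hermitian structure \cite{Li,AL}, or a torus of isometries. In the last direction, Li and Sun \cite[Proposition A.24]{LS26} recently proved that Eguchi--Hanson space is the only smooth toric example with $\Gamma=\Z_2$. Andersson, Dahl and Nilsson \cite{ADN} then settled the smooth toric case for all $\Gamma\subset SU(2)$.

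Law \cite{Law} introduced a hypothesis of a different kind, on the Lichnerowicz Laplacian $\Delta_Lh=\Delta h+2\Rm(h)$. He proved that in dimension four, if $\Gamma=\Z_2$ and $\dim\Ker\leq3$, then $M$ is Eguchi--Hanson space or flat \cite[Theorem 1.2]{Law}. Our first result raises this bound and treats all cyclic subgroups of $SU(2)$. Below, $\Z_k$ acts on $\R^{2m}=\C^m$ by scalar multiplication. Every cyclic subgroup of $SU(2)$ is conjugate in $O(4)$ to such a group.

\begin{theorem}\label{thm:kernel}
Let $(M^4,g)$ be a complete Ricci-flat ALE space with finitely many orbifold points and group at infinity $\Z_k$.
\begin{enumerate}[label=(\alph*)]
\item If $k=2$ and $\dim\Ker\leq5$, then $(M,g)$ is Eguchi--Hanson space or the flat cone $\R^4/\Z_2$.
\item If $k\geq3$ and $\dim\Ker\leq3$, then either $(M,g)$ is a Gibbons--Hawking space with at most two distinct centers, or $k=4$ and $(M,g)$ is the quotient of Eguchi--Hanson space by a free isometric involution.
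\end{enumerate}
\end{theorem}

The main step is a uniqueness theorem with no assumption on the kernel. A \emph{Hopf field} on $\R^4/\Z_k$ is a vector field $z\mapsto Jz$, where $J$ is an orthogonal complex structure and $\Z_k\subset\{e^{tJ}\}$. For $k=2$, every $J$ qualifies.

\begin{theorem}\label{thm:hopf}
Let $(M^4,g)$ be a complete Ricci-flat ALE space with finitely many orbifold points and group at infinity $\Z_k$, $k\geq2$. If it has a Killing field $X=Jz+o(|z|)$ asymptotic to a Hopf field, then it is a Gibbons--Hawking space. In particular, for $k=2$ it is Eguchi--Hanson space or flat.
\end{theorem}

Every Gibbons--Hawking space has such a field, so this characterizes the whole family, whose generic member is not toric when $k\geq3$. A toric space with group at infinity $\Z_k$ has such a field as well. Theorem \ref{thm:hopf} therefore contains the two toric theorems quoted above, needs one Killing field instead of two, and allows orbifold points. Nothing is assumed about the topology of $M$, the zeros of $X$, or its finite stabilizers. For other uniqueness results under a circle symmetry, see \cite{AADNS}.

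Our last result concerns the Calabi spaces \cite{Cal} of real dimension $2m\geq6$, for which $\dim\Ker=1$ \cite{MV}. They were characterized in \cite[Theorem 1.4]{Law} among \emph{K\"ahler} spaces with group at infinity $\Z_m$, under the bound $2m-3$ (and $2$ if $m=4$).

\begin{theorem}\label{thm:calabi}
Let $(M^{2m},g)$, $m\geq3$, be a complete Ricci-flat ALE space with group at infinity $\Z_k$, $k\geq2$, whose singular set has codimension at least 4. Suppose that
\[
\dim\Ker\leq\begin{cases}2m-2&\text{if }m\neq4,\\5&\text{if }m=4.\end{cases}
\]
Then either $(M,g)$ is the flat cone $\R^{2m}/\Z_k$, or $k=m$ and $(M,g)$ is the Calabi space.
\end{theorem}

We add three remarks. First, we do not settle the conjecture for $\Gamma=\Z_2$. Our proofs show that a counterexample has $\dim\Ker\geq6$ and at most one independent Killing field, which is not asymptotic to a multiple of a Hopf field. The case of dimension 6 remains open.

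Second, producing Killing fields from a small kernel is the strategy of \cite{Law}. We also count the kernel element that comes from scaling, which is due to Biquard--Hein \cite{BH} and Ozuch \cite[\S8]{Oz}. For smooth manifolds, the toric theorems could replace Theorem \ref{thm:hopf} in the proof of Theorem \ref{thm:kernel}.

Third, the conformal doubling behind Theorem \ref{thm:hopf} goes back to Bunting and Masood-ul-Alam \cite{BM}. Mars and Simon \cite{MS} applied it to instantons with a bounded Killing field without isolated zeros. Li and Sun \cite[Appendix B]{LS25} admitted isolated zeros in the toric case, assuming a semi-free action. Here we adapt it to an ALE end and remove all restrictions on the action in the interior. The double is then an incomplete orbifold. We prove the zero mass rigidity that this requires by Witten's method \cite{Wit}; related singular positive mass theorems are in \cite{LM,DSW,JW}.

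\subsection{Outline of the paper}
In \S\ref{sec:prelim} we fix notation and describe the model spaces. In \S\ref{sec:sym} we turn a bound on the kernel into a group action that is linear on the end.

In \S\ref{sec:four} we prove Theorems \ref{thm:hopf} and \ref{thm:kernel}. If $dX^\flat$ is self-dual, the orbit space of $X$ turns out to be $\R^3$, and we recover the Gibbons--Hawking ansatz. Otherwise, two conformal copies of the orbit space glue to a space with nonnegative scalar curvature and zero mass. It must be flat, and this singles out Eguchi--Hanson space.

In \S\ref{sec:calabi} we prove Theorem \ref{thm:calabi}. There the K\"ahler condition comes out of a first integral of the Einstein equations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We set $\Delta=\tr\nabla^2$. Tensors on the end are lifted to $\{|z|>R\}\subset\R^n$, and $r=|z|$. The notation $T=\O_\infty(r^\beta)$ means that $|\del^jT|=\O(r^{\beta-j})$ for all $j\geq0$. On 2-forms, $|\alpha|^2=\frac12\alpha_{ij}\alpha^{ij}$. In dimension four, $\alpha^\pm$ are the self-dual and anti-self-dual parts of $\alpha$, and $W^\pm$ are the two halves of the Weyl tensor.

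\subsection{Gibbons--Hawking spaces}\label{subsec:GH}
Choose distinct \emph{centers} $q_1,\dots,q_\ell\in\R^3$ and positive integers $k_j$ with sum $k$. Put
\[
V=\sum_jV_j,\qquad V_j(q)=\frac{k_j}{2k\,|q-q_j|}.
\]
Over $\R^3\setminus\{q_j\}$ there is a principal $\R/\frac{2\pi}k\Z$-bundle with a connection $\eta$ such that $d\eta=*dV$, unique up to isomorphism. The completion of
\begin{equation}\label{eq:GH}
g=V\,|dq|^2+V^{-1}\eta^2
\end{equation}
is called a \emph{Gibbons--Hawking space}. It is a hyperk\"ahler ALE space with group at infinity $\Z_k$, and the point added over $q_j$ has local group $\Z_{k_j}$. The generator of the circle action is asymptotic to a Hopf field. The case $\ell=1$ is the flat cone, and $k=\ell=2$ is Eguchi--Hanson space.

For $f_j=V_j/V$, the forms $df_j\wedge\eta-V{*df_j}$ span an $(\ell-1)$-dimensional space of $L^2$ harmonic 2-forms, whose duality is opposite to that of the three K\"ahler forms. As is well known, composing such a form with a K\"ahler form gives an element of $\Ker$. Hence
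\begin{equation}\label{eq:GHkernel}
\dim\Ker\geq3(\ell-1).
\end{equation}

\subsection{Calabi space}\label{subsec:calabi}
Write the unit sphere metric on $\Sph^{2m-1}$ as $\sigma^2+g_{FS}$. Here $\sigma$ is dual to the Hopf field and $g_{FS}$ is pulled back from $\CP^{m-1}$. For $\varepsilon>0$, the \emph{Calabi space} is the completion of
\begin{equation}\label{eq:calabi}
\frac{db^2}{1-\varepsilon b^{-2m}}+b^2(1-\varepsilon b^{-2m})\,\sigma^2+b^2g_{FS}
\quad\text{on }(\varepsilon^{1/2m},\infty)\times\Sph^{2m-1}/\Z_m.
\end{equation}
It is a Ricci-flat K\"ahler metric on $\O_{\CP^{m-1}}(-m)$, and $\varepsilon$ is a scale parameter.

\section{Global symmetry principles}\label{sec:sym}

In this section $(M^n,g)$ is a complete Ricci-flat ALE space with $n\geq4$ and $\Gamma\neq\{1\}$.

\subsection{Geometry of ALE spaces}
Such a space has order $n$. See \cite{BKN,KS}, and \cite[Theorem 3.1]{Law} for the statement on orbifolds. We fix a chart in which
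\begin{equation}\label{eq:order}
g=\delta+\O_\infty(r^{-n}).
\end{equation}

\begin{lemma}\label{lem:solve}
Let $E$ be a tensor bundle, possibly twisted by a flat line bundle with holonomy in $\{\pm1\}$ that is trivial on the end. Let $2-n<\beta<0$. For each smooth section $f=\O_\infty(r^{\beta-2})$ of $E$, exactly one section $v$ tends to zero at infinity and satisfies $\Delta v=f$. Moreover, $v=\O_\infty(r^\beta)$.
\end{lemma}
\begin{proof}
If $\Delta v=0$ then $|v|^2$ is subharmonic, which gives uniqueness. The scalar theory \cite{Bar} provides a positive function $\phi=\O(r^\beta)$ with $\Delta\phi\leq-|f|$. By Kato's inequality, the solutions of $\Delta v=f$ with zero boundary values on an exhaustion of $M$ satisfy $|v|\leq\phi$. Pass to a limit and apply rescaled Schauder estimates.
\end{proof}

\begin{lemma}\label{lem:top}
We have $H^1(M;\R)=0$, and any double cover of $M$ that is trivial over the end is trivial. In particular, $M$ is orientable.
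\end{lemma}
\begin{proof}
Let $L$ be a flat line bundle as in Lemma \ref{lem:solve}, and let $\alpha$ be a closed, compactly supported $L$-valued 1-form. Solve $\Delta f=\operatorname{div}\alpha$ with $f$ decaying. Then $\alpha-df$ is closed and coclosed. Since $\Ric=0$, it satisfies $\Delta(\alpha-df)=0$. It also decays, so $\alpha=df$.

The first cohomology of the end vanishes, so the case of trivial $L$ gives $H^1(M;\R)=0$. Next let $L$ be associated with the double cover. Take a section $e$ that is parallel and nonzero near infinity, and let $\alpha=de$. Then $e-f$ is a nonzero parallel section, so the cover is trivial.
\end{proof}

We will also use the following standard facts.

\begin{lemma}\label{lem:flat}
If $g$ is flat on an open set, or if some point has a local group of order at least $|\Gamma|$, then $(M,g)$ is the cone $\R^n/\Gamma$. If $|\Gamma|=2$ and $g$ is not flat, then $M$ is a simply connected manifold.
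\end{lemma}
\begin{proof}
Einstein metrics are analytic, so local flatness implies flatness. A complete flat orbifold with Euclidean volume growth is a quotient of $\R^n$ by a finite group, and hence a cone. The other claims follow from the Bishop--Gromov inequality and its equality case \cite{Bor}. Apply it at the given point, and on the universal cover, whose asymptotic volume ratio is $|\pi_1(M)|/|\Gamma|$ \cite{And}.
\end{proof}

\subsection{Finding global Killing fields}
Let $\mathfrak c\subset\mathfrak{so}(n)$ be the centralizer of $\Gamma$. For $A\in\R I\oplus\mathfrak c$ we have $\Delta(Az)=\O_\infty(r^{-n-1})$. By Lemma \ref{lem:solve}, there is a unique vector field $X_A$ on $M$ such that $\Delta X_A=0$ and $X_A-Az\to0$. It satisfies $X_A=Az+\O_\infty(r^{5/2-n})$. Define
\[
h_A=\L_{X_A}g-\tfrac2n(\tr A)\,g,\qquad\mathfrak g=\{A\in\mathfrak c:h_A=0\}.
\]

\begin{proposition}\label{prop:count}
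\begin{enumerate}[label=(\alph*)]
\item The Killing fields of $M$ are the fields $X_A$ with $A\in\mathfrak g$. They satisfy $X_A=Az+\O_\infty(r^{1-n})$, and $\mathfrak g$ is a Lie subalgebra of $\mathfrak c$.
\item If $g$ is not flat, then $\dim\Ker\geq1+\dim\mathfrak c-\dim\mathfrak g$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) A Killing field $Y$ satisfies $\nabla^2Y=\Rm*Y$. Thus
\[
|\del^2Y|\leq C\big(r^{-n-1}|\del Y|+r^{-n-2}|Y|\big).
\]
Gr\"onwall's inequality along rays shows that $\del Y$ is bounded. Then $\del^2Y=\O(r^{-n-1})$, so $Y=Az+b+\O(r^{1-n})$ for constants $A$ and $b$. Higher derivatives are estimated by differentiating the equation. The Killing equation makes $A$ skew. Equivariance under $\Gamma$ gives $A\in\mathfrak c$ and $b=0$. As $\Delta Y=0$, we get $Y=X_A$. The bracket of two Killing fields $X_A,X_B$ is a Killing field asymptotic to $-[A,B]z$, so $\mathfrak g$ is a subalgebra.

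(b) On a Ricci-flat space, $\Delta_L\L_Xg=\L_{\Delta X}g$ and $\Delta_Lg=0$. Also $h_A=\O(r^{3/2-n})$ lies in $L^2$. So $A\mapsto h_A$ maps $\R I\oplus\mathfrak c$ linearly to $\Ker$, and it suffices to show that its kernel is $\mathfrak g$.

Suppose that $h_A=0$ with $\tr A=n$. The field $X_A$ grows linearly, so it is complete, and its flow satisfies $\varphi_t^*g=e^{2t}g$. Then $\sup|\Rm|=e^{-2t}\sup|\Rm|$ for all $t$, and $g$ is flat.
\end{proof}

\begin{lemma}\label{lem:chart}
Let $G\subset SO(n)$ be a closed connected subgroup whose Lie algebra lies in $\mathfrak g$. The fields $X_A$ generate an isometric action of $G$ on $M$ with kernel $G\cap\Gamma$. The chart \eqref{eq:order} can be chosen so that this action is the linear one near infinity.
\end{lemma}
\begin{proof}
The fields generate an action of the universal cover $\tilde G$. Every $a\in\tilde G$ is an exponential. By Proposition \ref{prop:count}(a), its action lifts near infinity to a map $\varphi_a(z)=\bar az+\O_\infty(r^{1-n})$, where $\bar a\in G$ is the image of $a$. The estimate is uniform for $a$ in compact sets. If $a$ acts trivially, then $\bar a\in\Gamma$.

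Conversely, suppose that $\bar a\in\Gamma$, and write the isometry $\bar a^{-1}\varphi_a$ as $z+\zeta(z)$. The transformation law for the Christoffel symbols gives
\[
|\del^2\zeta|\leq C\big(r^{-n-1}|\del\zeta|+r^{-n-2}|\zeta|\big).
\]
Let $S(t)=\sup_{r\geq t}(r|\zeta|+r^2|\del\zeta|)$, which is finite. Integrating twice from infinity yields $S(t)\leq Ct^{-n}S(t)$. Hence $\zeta=0$ for large $r$. So $a$ acts trivially on an open set, and therefore on $M$.

Thus $G$ acts with the stated kernel, and the lifts $\varphi_a$, $a\in G$, satisfy the group law. The Haar average $z\mapsto\int_Ga^{-1}\varphi_a(z)\,da$ equals $z+\O_\infty(r^{1-n})$, commutes with $\Gamma$, and intertwines $\varphi_a$ with $a$. It is the required change of chart.
\end{proof}

\begin{lemma}\label{lem:coh1}
In Lemma \ref{lem:chart}, assume that $G$ is transitive on $\Sph^{n-1}$, that $g$ is not flat, and that the singular set has codimension at least 4. Then there are closed subgroups $H\subset K\subset G$ such that
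\[
G/H=\Sph^{n-1}/\Gamma,\qquad M\cong G\times_K\mathrm{Cone}(K/H),
\]
where $K/H$ is a spherical space form with $0<\dim K/H<n-1$. Away from the orbit $G/K$ we have $g=ds^2+g_s$, where $s>0$ is the distance to that orbit and each $g_s$ is a $G$-invariant metric on $G/H$.
\end{lemma}
\begin{proof}
Apart from the bounds on $\dim K/H$, this is the structure theorem for cohomogeneity one actions, in the form given in \cite[Proposition 3.12]{Law}. If $\dim K/H=0$, then $G/K$ is a hypersurface, so it consists of regular points and $K/H=\Sph^0$. Then $G/H\times\R$ is a connected double cover of $M$ that is trivial over the end, contradicting Lemma \ref{lem:top}. If $\dim K/H=n-1$, then $G/K$ is a point with link $\Sph^{n-1}/\Gamma$, and Lemma \ref{lem:flat} shows that $g$ is flat.
\end{proof}

\section{A characterization of Gibbons--Hawking spaces}\label{sec:four}

We begin with the rigidity statement that will be applied to the orbit space of the Killing field.

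\subsection{Three-dimensional orbifolds with zero mass}
We write $\rho$ for the Euclidean radius on $\R^3$.

\begin{proposition}\label{prop:pmt}
Let $(Z,\gamma)$ be a connected oriented Riemannian 3-orbifold without boundary, not necessarily complete, whose local groups are cyclic. Assume the following.
\begin{enumerate}[label=(\roman*)]
\item $\Scal_\gamma\geq0$.
\item A closed subset $E\subset Z$ is diffeomorphic to $\{\rho\geq R\}\subset\R^3$, and on it $\gamma=\delta+\O_\infty(\rho^{-2})$.
\item There are $f_j\in C_c^\infty(Z)$ with $0\leq f_j\leq1$ and $\sup_j\int|df_j|^3<\infty$, such that on any given compact set, $f_j=1$ for all large $j$.
\end{enumerate}
Then $Z$ has no singular points and carries a global parallel orthonormal frame.
\end{proposition}
\begin{proof}
The singular set is a locally finite union of disjoint curves, and the underlying space of $Z$ is an oriented 3-manifold. Choose a spin structure on this manifold and restrict it to the regular set $Z^*$. Let $D$ be the Dirac operator on $Z^*$. The main point is that any $\xi\in L^2$ with $D\xi=0$ on $Z^*$ vanishes.

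\emph{Step 1: $|\xi|\in H^1_{\mathrm{loc}}(Z)$.} Fix a point with local group $\Z_d$, $d\geq2$. The flat model is
\[
C=\{s>0,\ \theta\in\R/\tfrac{2\pi}d\Z,\ t\in\R\},\qquad ds^2+s^2d\theta^2+dt^2.
\]
Our spin structure extends across the axis. So in the polar frame, spinors are antiperiodic in $\theta$. After multiplying them by $\sqrt s$, the Dirac operator of $C$ becomes
\[
D_0=i(\sigma_1\del_s+s^{-1}\sigma_2\del_\theta+\sigma_3\del_t)\quad\text{on }L^2(ds\,d\theta\,dt),
\]
with $\sigma_j$ the Pauli matrices. Fourier transformation in $\theta$ and $t$ reduces it to the operators
\[
i\sigma_1\del_s-\mu s^{-1}\sigma_2-\omega\sigma_3,\qquad\mu\in d(\Z+\tfrac12),\quad\omega\in\R.
\]
For $\omega=0$ the null solutions behave like $s^{\pm\mu}$. Since $|\mu|\geq1$, both endpoints are in the limit point case, and the operator is essentially self-adjoint on $C_c^\infty(0,\infty)$. (This is the criterion of \cite{Chou}.) The bounded term $\omega\sigma_3$ does not change that. Therefore $(D_0\pm i)\psi=0$ has no nonzero $L^2$ solution, and $D_0$ is essentially self-adjoint on $C_c^\infty(C)$. On this domain $\|D_0\psi\|=\|\nabla\psi\|$.

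In normal coordinates of an orbifold chart, $\Z_d$ acts linearly and $\gamma-\delta$ vanishes to second order. Cutting off, we get a smooth $\Z_d$-invariant metric on $\R^3$ that equals $\gamma$ near $0$, equals $\delta$ outside a ball, and is arbitrarily $C^1$-close to $\delta$. Identify its spinors with those of $\delta$, unitarily in $L^2$. Its Dirac operator on $C$ becomes $D'=D_0+a*\nabla+b$, with $a$ small and $b$ bounded. By the Kato--Rellich theorem, $D'$ is essentially self-adjoint, and the domain of its closure is the $H^1$-closure of $C_c^\infty(C)$.

For a cutoff $\chi$ supported near $0$, we have $D'(\chi\xi)=d\chi\cdot\xi\in L^2$. So $\chi\xi$ lies in the domain of the adjoint, and hence in that $H^1$-closure. The claim follows from Kato's inequality.

\emph{Step 2: $\xi=0$.} On $Z^*$ we have $\Delta|\xi|^2\geq2|\nabla\xi|^2$ by (i). Harmonic spinors in dimension three satisfy the refined Kato inequality $|d|\xi||^2\leq\frac23|\nabla\xi|^2$. For $\epsilon>0$ and $u=(|\xi|^2+\epsilon)^{1/4}$, it follows that
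\[
4u^3\Delta u=\Delta|\xi|^2-\frac34\,\frac{|d|\xi|^2|^2}{|\xi|^2+\epsilon}\geq0\quad\text{on }Z^*.
\]
By Step 1, $u\in H^1_{\mathrm{loc}}(Z)$. Curves have zero capacity, so $u$ is weakly subharmonic on all of $Z$. Testing against $f_j^2u^{1/3}$, as in Yau's $L^p$ Liouville theorem \cite{Yau}, gives
\[
\int f_j^2\,|du^{2/3}|^2\leq16\int u^{4/3}|df_j|^2.
\]
As $\epsilon\to0$, H\"older's inequality bounds the limit of the right side by
\[
16\,\|df_j\|_{L^3}^2\Big(\int_{\operatorname{supp}df_j}|\xi|^2\Big)^{1/3}.
\]
This tends to zero as $j\to\infty$, by (iii). So $|\xi|$ is constant. It vanishes because $E$ has infinite volume.

\emph{Step 3: a parallel spinor.} Let $\psi_0$ be a smooth spinor supported in $E$ that is a nonzero constant for large $\rho$, in the frame obtained by orthonormalizing the coordinate frame. Then $\nabla\psi_0=\O(\rho^{-3})$. By Step 2 and elliptic regularity, $D(C_c^\infty(Z^*))$ is dense in $L^2$. So there are $\psi_j\in\psi_0+C_c^\infty(Z^*)$ with $\|D\psi_j\|_{L^2}\to0$. The boundary term in the Lichnerowicz formula over a large sphere is $\O(\rho^{-1})$. Hence
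\[
\int|\nabla\psi_j|^2+\tfrac14\Scal_\gamma|\psi_j|^2=\int|D\psi_j|^2\to0.
\]
Hardy's inequality on $E$ bounds $\int_E\rho^{-2}|\psi_j-\psi_0|^2$ uniformly. Since $Z^*$ is connected, a subsequence converges weakly in $H^1_{\mathrm{loc}}(Z^*)$ to a parallel spinor $\psi$ with $\rho^{-1}(\psi-\psi_0)\in L^2(E)$. As $\rho^{-1}\psi_0\notin L^2(E)$, we have $\psi\neq0$.

The group $\mathrm{Spin}(3)$ acts freely on nonzero spinors, so $Z^*$ has trivial holonomy. Around a curve with local group $\Z_d$, the holonomy of shrinking meridians would tend to a rotation of order $d$. Thus $Z=Z^*$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hopf}: dividing into cases}\label{subsec:setup}
Let $M$ and $X$ be as in Theorem \ref{thm:hopf}. After an orthogonal change of coordinates, $J=i$ on $\C^2$. Using Lemma \ref{lem:top}, give $M$ the orientation that is the complex one at infinity. By Proposition \ref{prop:count} and Lemma \ref{lem:chart}, $X$ generates an effective action of $S^1=\R/\frac{2\pi}k\Z$, and we may assume that $X=iz$ near infinity.

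Let $P$ be the finite set of orbifold points and isolated zeros of $X$. All of them are fixed by the action. The zeros of $X$ in $M\setminus P$ form a surface $B$, possibly empty. Put
\[
Q=\big(M\setminus(P\cup B)\big)/S^1,\qquad\lambda=|X|^2,\qquad\bar g=g-\lambda^{-1}X^\flat\otimes X^\flat,\qquad\gamma=\lambda\bar g.
\]
A finite stabilizer acts on its three-dimensional slice by rotations. So $Q$ is a connected oriented orbifold with cyclic local groups, and $\bar g$ and $\gamma$ are metrics on it.

We recall the Ernst potentials; see \cite{Ger,MS,AADNS}. The form $F=dX^\flat$ is closed and coclosed, so $F^\pm$ are closed. They are invariant, so $\iota_XF^\pm$ are closed, and hence exact by Lemma \ref{lem:top}. Since $F^-=\O_\infty(r^{-4})$, there is a unique function $y=\O_\infty(r^{-2})$ with $dy=\iota_XF^-$. Let $x=\lambda+y$. From $d\lambda=-\iota_XF$ we get $dx=-\iota_XF^+$. Both functions are smooth on $M$ and invariant, and
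\begin{equation}\label{eq:ernst4}
\Delta x=|F^+|^2,\quad\Delta y=-|F^-|^2,\quad|dx|^2=\tfrac12\lambda|F^+|^2,\quad|dy|^2=\tfrac12\lambda|F^-|^2.
\end{equation}
Invariant functions satisfy $\Delta_g=\lambda\Delta_\gamma$ and $|d\cdot|_g^2=\lambda|d\cdot|_\gamma^2$. The reduced Einstein equations on $Q$ are
\begin{equation}\label{eq:ernst3}
\Delta_\gamma x=\frac{2|dx|_\gamma^2}{\lambda},\qquad\Delta_\gamma y=-\frac{2|dy|_\gamma^2}{\lambda},\qquad\Ric_\gamma=-\frac{dx\otimes dy+dy\otimes dx}{\lambda^2}.
\end{equation}
We also record Kostant's formula, up to a sign fixed by the curvature convention:
\begin{equation}\label{eq:kostant}
\nabla_YF^+=\pm2\,W^+(X,Y,\cdot,\cdot).
\end{equation}

\begin{lemma}\label{lem:Q}
The end of $Q$ is the exterior of a ball in $\R^3$, on which $\gamma=\delta+\O_\infty(\rho^{-2})$ and $y/\lambda=\O_\infty(\rho^{-2})$. Moreover, there are invariant functions $f_j\in C_c^\infty(M\setminus P)$ with $0\leq f_j\leq1$, eventually equal to 1 on each compact set, such that $\int_Q|df_j|^3$ is bounded. This integral is the same for all metrics conformal to $\bar g$.
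\end{lemma}
\begin{proof}
The Hopf map, normalized by $\rho=r^2/2$, identifies the orbit space of $\C^2/\Z_k$ with $\R^3$. For the flat metric, $\gamma=r^2(dr^2+r^2g_{FS})$ is Euclidean. The first claim now follows from \eqref{eq:order}.

At infinity take $f_j=\chi(\rho/j)$, for a fixed cutoff $\chi$ equal to 1 near $0$. Near $p\in P$ take $f_j=1-\chi(j\operatorname{dist}(p,\cdot))$. In normal coordinates at $p$, the field $X$ is linear of rank at least two. So $\int_{B_\epsilon(p)}|X|^{-1}\leq C\epsilon^3$. The contribution of $p$ is a constant multiple of $\int|df_j|^3|X|^{-1}\,d\mathrm{vol}_g$, which is therefore bounded.
\end{proof}

The function $y$ is superharmonic and tends to zero. By the maximum principle, there are two cases:
\begin{enumerate}[label=\textbf{(\Alph*)}]
\item $y\equiv0$;
\item $y>0$ everywhere on $M$.
\end{enumerate}

\subsection{Case (A)}
Here $F^-=0$. At a zero of $X$, the derivative $\nabla X$ is nonzero and self-dual, so it is invertible. Thus $B$ is empty. By \eqref{eq:ernst3}, $\Ric_\gamma=0$, and Lemma \ref{lem:Q} shows that Proposition \ref{prop:pmt} applies to $(Q,\gamma)$. So the action on $M\setminus P$ is free, and $Q$ has a parallel orthonormal coframe.

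Pull this coframe back to $M\setminus P$. Its members are closed, and $H^1(M\setminus P;\R)=H^1(M;\R)=0$. Their primitives define a local isometry $\mu:(Q,\gamma)\to\R^3$. The components of $\mu$ satisfy $|d\mu^i|_g=|X|$, so $\mu$ extends continuously to $M/S^1$. On the end the coframe converges to a constant one, so $|\mu|/\rho\to1$ and the extension is proper.

Let $S=\mu(P)$. Over $\R^3\setminus S$, the map $\mu$ is a proper local diffeomorphism, and hence a covering. Its domain is $Q$ minus a closed discrete set, which is connected. As $\R^3\setminus S$ is simply connected, this covering is a bijection. The preimage of a small punctured ball about a point of $S$ is therefore connected. By properness, that point has only one preimage. Hence $\mu$ is an isometry from $Q$ onto $\R^3\setminus S$, and it maps $P$ bijectively to $S=\{q_1,\dots,q_\ell\}$.

By \eqref{eq:ernst3}, $V=1/\lambda=1/x$ is a positive harmonic function on $\R^3\setminus S$. It blows up at each $q_j$, and $2\rho V\to1$ at infinity. B\^ocher's theorem gives
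\[
V=\sum_j\frac{c_j}{|q-q_j|},\qquad c_j>0,\qquad\sum_jc_j=\frac12.
\]
With the connection form $\eta=X^\flat/\lambda$, the metric is \eqref{eq:GH}. The condition $F^-=0$ says that $d\eta=*dV$ for a suitable orientation of $\R^3$. The flux $4\pi c_j$ of $d\eta$ around $q_j$ is an integer multiple of the period $2\pi/k$. So $c_j=k_j/2k$, with positive integers $k_j$ of sum $k$. Since $M$ is the completion of $M\setminus P$, it is a Gibbons--Hawking space.

\subsection{Case (B)}
We will show that $k=2$ and that $M$ is Eguchi--Hanson space. On $Q$ we have $0<y<x$, so we may define $U>0$ and $\vartheta$ by
\[
x=e^\vartheta\coth U,\qquad y=e^\vartheta\tanh U.
\]
Then $\cosh^2U=x/\lambda$. Set $\phi_+=\cosh(U/2)$ and $\phi_-=\sinh(U/2)$, and define
\begin{equation}\label{eq:gammapm}
\gamma_\pm=\phi_\pm^4\gamma=\tfrac14\big(\sqrt x\pm\sqrt\lambda\big)^2\,\bar g.
\end{equation}

\begin{lemma}\label{lem:scal}
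We have $\Scal_{\gamma_\pm}=a_\pm(U)\,|d\vartheta|_\gamma^2$, where $a_\pm(U)>0$.
\end{lemma}
\begin{proof}
All norms and Laplacians here refer to $\gamma$. We have
\[
d\log x=d\vartheta-\frac{2\,dU}{\sinh2U},\qquad d\log y=d\vartheta+\frac{2\,dU}{\sinh2U}.
\]
By \eqref{eq:ernst3}, $\Delta\log x=\cosh2U\,|d\log x|^2$ and $\Delta\log y=-\cosh2U\,|d\log y|^2$. Subtracting these, and tracing the last equation of \eqref{eq:ernst3}, we find
\[
\Delta U=-\tfrac12\sinh2U\cosh2U\,|d\vartheta|^2,\qquad\Scal_\gamma=2|dU|^2-\tfrac12\sinh^22U\,|d\vartheta|^2.
\]
As functions of $U$, both $\phi=\phi_\pm$ satisfy $\phi''=\phi/4$. The terms in $|dU|^2$ therefore cancel in the conformal change formula:
\[
\phi^4\Scal_{\phi^4\gamma}=\Scal_\gamma-\frac{8\Delta\phi}\phi=\frac{\sinh4U}4\Big(\frac{8\phi'}\phi-\tanh2U\Big)|d\vartheta|^2.
\]
Finally, $8\phi'/\phi$ equals $4\tanh(U/2)$ or $4\coth(U/2)$. Both exceed $\tanh2U$, the first by the strict concavity of $\tanh$ on $(0,\infty)$.
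\end{proof}

If $B$ is empty, let $(Z,\hat\gamma)=(Q,\gamma_+)$. Otherwise, let $Z=Q_+\cup B\cup Q_-$ be the double of $(M\setminus P)/S^1$ along its boundary $B$, and let $\hat\gamma=\gamma_\pm$ on $Q_\pm$.

\begin{lemma}\label{lem:double}
The metric $\hat\gamma$ extends smoothly across $B$, and $(Z,\hat\gamma)$ is flat.
\end{lemma}
\begin{proof}
The action is effective, so it has weight one on the normal planes of $B$. Use the normal exponential map and a local orthonormal frame to get coordinates $(p,v)\in B\times\C$ in which $X$ rotates $v$ with speed $k$. The slice $\{v=t\in\R\}$ is a chart for $Z$, in which $t$ is the signed distance to $B$. On it, $\lambda/t^2$ is smooth and positive. So the function $N$, defined as $\pm\sqrt\lambda$ on $Q_\pm$, is smooth. The restriction of $X^\flat$ to the slice vanishes to second order at $t=0$. Hence $\bar g=g-(X^\flat/N)^2$ is a smooth metric on the slice. Since $x>N^2$, formula \eqref{eq:gammapm} shows that $\hat\gamma=\frac14(\sqrt x+N)^2\bar g$ is a smooth metric too.

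We check the hypotheses of Proposition \ref{prop:pmt}. The orbifold $Z$ is connected and orientable, and its local groups are those of $Q$. Lemma \ref{lem:scal} gives (i). On the end of $Q_+$,
\[
\phi_+^2=\tfrac12\big(1+\sqrt{1+y/\lambda}\big)=1+\O_\infty(\rho^{-2}),
\]
so Lemma \ref{lem:Q} gives (ii). The functions $f_j$ of that lemma, used on both sheets, give (iii).
\end{proof}

By Lemmas \ref{lem:scal} and \ref{lem:double}, $\vartheta$ is constant. So $xy=c$ on $M$, for a constant $c>0$.

We claim that $B$ is nonempty. The proper function $x$ attains its minimum at some point $p$. On the connected set $\{X\neq0\}$, it is a nonconstant solution of $\Delta x=2|dx|^2/\lambda$. The strong maximum principle thus gives $X(p)=0$, and so $x(p)^2=c$. From $dy=-cx^{-2}dx$ and \eqref{eq:ernst4} we get $|F^-|=cx^{-2}|F^+|$, on $\{X\neq0\}$ and then everywhere. Hence $|F^+|=|F^-|$ at $p$, which means that $\nabla X$ has rank two there. The zero set of $X$ near $p$ is then two-dimensional, which proves the claim.

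It follows that both $\gamma_+$ and $\gamma_-$ are flat on $Q$. They are related by $\gamma_-=f^{-2}\gamma_+$, where $f=w^2$ and $w=\coth(U/2)$. With respect to $\gamma_+$, the vanishing of the traceless Ricci tensor and of the scalar curvature of $\gamma_-$ reads
\[
\nabla^2f=\kappa\gamma_+,\qquad4f\Delta f=6|df|^2,
\]
for some function $\kappa$. Flatness of $\gamma_+$ makes $\kappa$ constant, so $|dw|^2_{\gamma_+}=\kappa/2$ is constant. Now $x=\frac{\sqrt c}2(w+w^{-1})$ gives $dx=\frac{\sqrt c}2\phi_+^{-2}dw$. Therefore
\[
\tfrac12|F^+|^2=|dx|_\gamma^2=\phi_+^4|dx|^2_{\gamma_+}=\tfrac c4|dw|^2_{\gamma_+}
\]
is constant. At infinity $|F^+|^2\to8$. Along $B$, the field $X$ rotates one plane with speed $k$ and fixes the other, so $|F^+|^2=2k^2$. Hence $k=2$.

Where $X\neq0$, the forms $(X\wedge Y)^+$ span $\Lambda^+$. Since $|F^+|$ is constant, \eqref{eq:kostant} gives $W^+(F^+)=0$. The Weitzenb\"ock formula for the harmonic form $F^+$ then reduces to $0=\frac12\Delta|F^+|^2=|\nabla F^+|^2$. Using \eqref{eq:kostant} once more, we get $W^+=0$.

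The space $M$ is not the flat cone, since there $y\equiv0$. By Lemma \ref{lem:flat}, it is a simply connected manifold, so it is hyperk\"ahler. Kronheimer's classification \cite{Kr} states that a hyperk\"ahler ALE 4-manifold with group at infinity $\Z_2$ is Eguchi--Hanson space. This proves Theorem \ref{thm:hopf}. \qed

\subsection{Proof of Theorem \ref{thm:kernel}}
We may assume that $g$ is not flat. We have $\mathfrak c=\mathfrak{so}(4)$ in part (a) and $\mathfrak c=\mathfrak u(2)$ in part (b). In both parts, Proposition \ref{prop:count} gives $\dim\mathfrak g\geq2$.

\begin{proof}[Proof of (a)]
Write $\mathfrak{so}(4)=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$. A nonzero element of either summand is a multiple of an orthogonal complex structure. So if $\mathfrak g$ meets a summand nontrivially, Theorem \ref{thm:hopf} applies.

Otherwise $\mathfrak g$ projects injectively to both summands. As $\mathfrak{su}(2)$ has no two-dimensional subalgebra, $\mathfrak g$ is the graph of an isomorphism. It is thus conjugate to the standard $\mathfrak{so}(3)$ fixing an axis. We exclude this by Birkhoff's argument, as in \cite[\S4.4]{Law}.

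By Lemma \ref{lem:chart}, $SO(3)$ acts linearly and isometrically on the cover of the end. Off the axis, the metric is a warped product $g_2+b^2g_{\Sph^2}$ over a connected surface. Its Einstein equations are
\[
\Ric_{g_2}=2b^{-1}\nabla^2b,\qquad b\Delta b+|db|^2=1.
\]
The first shows that $\nabla^2b$ is pure trace, and the second then shows that $b(1-|db|^2)$ is a constant $c$. The planes tangent to the orbits have sectional curvature $c/b^3$. This stays bounded as we approach the axis, so $c=0$. Then $|db|=1$, $\nabla^2b=0$, and $g_2$ is flat. So $g$ is flat on an open set, and Lemma \ref{lem:flat} gives a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
If $\mathfrak g$ contains the center of $\mathfrak u(2)$, then Theorem \ref{thm:hopf} and \eqref{eq:GHkernel} show that $M$ is a Gibbons--Hawking space with $\ell\leq2$. Otherwise $\mathfrak g$ projects isomorphically onto $\mathfrak{su}(2)$. It is then perfect, so $\mathfrak g=\mathfrak{su}(2)$.

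Let $A_1,A_2,A_3\in\mathfrak{su}(2)$ be anticommuting complex structures, and put $X_i=X_{A_i}$ and $F_i=dX_i^\flat$. The $A_i$ are anti-self-dual, so $F_i^+=\O_\infty(r^{-4})$. We claim that $F_i^+=0$.

The vectors $\del_r$ and $e_i=A_iz/r$ form a Euclidean orthonormal frame that is constant along rays. By \eqref{eq:order}, \eqref{eq:kostant}, and the fact that $W^+=\O(r^{-6})$ is trace-free,
\[
\del_r\sum_iF_i^+(e_i,\del_r)=\pm2r\sum_iW^+(e_i,\del_r,e_i,\del_r)+\O(r^{-9})=\O(r^{-9}).
\]
Integrating from infinity, the normal component of $\sum_i\iota_{X_i}F_i^+$ on large spheres is $\O(r^{-7})$. The divergence of this 1-form is $-\sum_i|F_i^+|^2$. The divergence theorem proves the claim.

Now apply Lemma \ref{lem:coh1} with $G=SU(2)$. The group $H$ is cyclic of order $k$, and $K$ is either a circle or the normalizer of a circle. The orbit $G/K$ is a surface, so it consists of regular points.

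Suppose that $K$ is a circle. It acts with weight 2 on the tangent plane of $G/K$, and with weight $k$ on the normal plane. Its generator has anti-self-dual derivative, so the two weights agree. This contradicts $k\geq3$.

So $K$ is the normalizer of a circle $K^0$. Since $K/H$ is a circle, $H$ contains an element $a\notin K^0$. Such an element has square $-1$, and conjugation by it inverts $K^0$. As $H$ is abelian, $H\cap K^0=\{\pm1\}$ and $k=4$. The double cover $G\times_{K^0}\R^2$ of $M=G\times_K\R^2$ is a nonflat Ricci-flat ALE manifold with group at infinity $\Z_2$. The lift of $X_1$ is asymptotic to a Hopf field. By Theorem \ref{thm:hopf}, this cover is Eguchi--Hanson space.
\end{proof}

\section{A characterization of Calabi space}\label{sec:calabi}

Let $(M^{2m},g)$ be as in Theorem \ref{thm:calabi}, and assume that $g$ is not flat.

\subsection{Symmetry reduction}
We use the following algebraic fact \cite[Lemma 5.1]{Law}. A subalgebra of $\mathfrak u(m)$ of dimension at least $m^2-2m+3$ contains $\mathfrak{su}(m)$, unless $m=4$ and it is conjugate to the 11-dimensional algebra $\mathfrak{sp}(2)\oplus\mathfrak u(1)$.

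Since $\mathfrak u(m)\subset\mathfrak c$, Proposition \ref{prop:count} gives
\[
\dim(\mathfrak g\cap\mathfrak u(m))\geq m^2+1-\dim\Ker.
\]
This is at least $m^2-2m+3$, and at least 12 when $m=4$. So $\mathfrak{su}(m)\subset\mathfrak g$, and Lemma \ref{lem:coh1} applies with $G=SU(m)$. For $m\geq3$, the isotropy representation of $\Sph^{2m-1}=SU(m)/SU(m-1)$ is the sum of a trivial line and the irreducible module $\C^{m-1}$. Hence
\[
g=ds^2+a(s)^2\sigma^2+b(s)^2g_{FS}\quad\text{on }(0,\infty)\times\Sph^{2m-1}/\Z_k,
\]
with $a,b>0$. By Lemma \ref{lem:chart}, $a/s$, $b/s$ and $b'$ tend to 1 as $s\to\infty$.

\subsection{Proof of Theorem \ref{thm:calabi}}
The Einstein equations for this ansatz are classical \cite{PP}:
\begin{align}
0&=\frac{a''}a+(2m-2)\frac{b''}b,\label{eq:R1}\\
0&=\frac{a''}a+(2m-2)\Big(\frac{a'b'}{ab}-\frac{a^2}{b^4}\Big),\label{eq:R2}\\
0&=\frac{b''}b+\frac{a'b'}{ab}+(2m-3)\frac{(b')^2}{b^2}-\frac{2m}{b^2}+\frac{2a^2}{b^4}.\label{eq:R3}
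\end{align}
Subtracting \eqref{eq:R2} from \eqref{eq:R1} gives $(b'/a)'=-a/b^3$. So $(b'/a)^2-b^{-2}$ is constant. It tends to zero at infinity, and therefore $a=bb'$. This is the K\"ahler condition. Substituting it in \eqref{eq:R3} gives $bb''=m(1-(b')^2)$, which integrates to
\[
(b')^2=1-\varepsilon b^{-2m}
\]
for a constant $\varepsilon$. We have $\varepsilon\neq0$ because $g$ is not flat.

The sectional curvature $-b''/b=-m\varepsilon b^{-2m-2}$ is bounded, so $b(0)>0$. Since $\dim K/H>0$, some direction collapses at $s=0$, and this forces $a(0)=0$. Hence $\varepsilon=b(0)^{2m}>0$, and $K/H$ is a Hopf circle. The orbit $G/K$ has codimension two, so it consists of regular points. Its normal circles of radius $s$ have length $2\pi a(s)/k$, so smoothness requires $a'(0)=k$. On the other hand, $a'=(b')^2+bb''$ tends to $m$ as $s\to0$. Thus $k=m$, and in the coordinate $b$ the metric is \eqref{eq:calabi}. \qed

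\end{document}
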